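\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\stt}{\mathsf{t}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\gbar}{\overline{g}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the co-Pieri rule for stable Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The {\sf Kronecker coefficients} record how a tensor product of two simple representations of a symmetric group breaks into simple summands. Finding a positive combinatorial rule for them is a long-standing problem. Lengthening the first rows of the three labelling partitions leads to the {\sf stable Kronecker coefficients} $\gbar(\lambda,\nu,\mu)$. For triples of {\sf maximal depth}, meaning $|\nu|=|\lambda|+|\mu|$, these are the Littlewood--Richardson coefficients.

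Bowman, De Visscher and Enyang \cite{BDE} carried the lattice permutation condition of the Littlewood--Richardson rule over to {\sf Kronecker tableaux}. These are built from walks from $\lambda$ to $\nu$ whose {\sf steps} may remove boxes as well as add them, the steps being grouped into {\sf frames} of sizes $\mu_1,\mu_2,\dots$. They obtained the following result, whose terms are defined in Section~\ref{sec:tab}.

\begin{thm*}[\cite{BDE}]
Suppose that $(\lambda,\nu,\mu)$ is a co-Pieri triple or has maximal depth. Then exactly $\gbar(\lambda,\nu,\mu)$ of the semistandard Kronecker tableaux of shape $\nu\setminus\lambda$ and weight $\mu$ have a lattice permutation as their reverse reading word.
\end{thm*}

The co-Pieri triples include all those in which $\lambda$ and $\nu$ have one row, and all those with $\lambda=\nu=(kl,k(l-1),\dots,k)$ and $|\mu|\leq k$. The proof in \cite{BDE}, which is the only one we know of, has three stages. It computes the action of the partition algebra on a Murphy basis, finds a basis for a quotient of a skew cell module by means of Dvir's recursion \cite{Dvir}, and then adapts James' method of pairs of partitions \cite{James}.

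In this paper we prove the theorem from textbook identities for Schur functions, with none of these three stages. The idea is to write the steps of the $c$th frame, in increasing order, along row $c$ of the diagram of $\mu$. The lattice condition then says that the columns increase strictly. So the objects being counted are ordinary semistandard Young tableaux of shape $\mu$ whose letters are steps. Give the step which removes a box from row $i$ and adds one to row $j$ the weight $x_iy_j$, with $x_0=y_0=1$. Young tableaux in these letters are generated by a single Schur function $s_\mu(Z)$, and this is the function that appears in Littlewood's formula
\[
\gbar(\lambda,\nu,\mu)=\sum_{\alpha\subseteq\lambda\cap\nu}\big\langle s_\mu(Z),\ s_{\lambda/\alpha}(X)\,s_{\nu/\alpha}(Y)\big\rangle .
\]
For a co-Pieri triple, every skew shape which contributes to this sum is a horizontal strip. Each summand is then the coefficient of one monomial in $s_\mu(Z)$, and so it counts tableaux.

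\medskip
\noindent\textbf{Earlier work.}
The formula above goes back to Littlewood \cite[Theorem IX]{Lit} and Brion \cite[\S3.4]{Brion}; see also \cite{OWZ}. We include a short proof, which is a variant of the vertex operator arguments of Thibon \cite{Thibon} and Briand--Rattan--Rosas \cite[\S3.2]{BRR}. The inequality in Lemma~\ref{interlace} is that of \cite[Lemma 4.19]{BDE}, and we reprove it. Trading a lattice word for a column-strict tableau is the classical passage to a companion tableau \cite{vL}. Orellana and Zabrocki \cite{OZ} use column-strict tableaux with multiset entries for related products of characters. Our contribution is to see that Littlewood's formula and the companion tableau together give the co-Pieri rule directly.

For triples of maximal depth the theorem amounts to the Littlewood--Richardson rule. We quote that rule, as \cite{BDE} does, and we use it for those triples only. The further results of \cite{BDE} on the structure of partition algebra modules are neither used nor reproved here.

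\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:sym} collects the facts we need about Schur functions and proves Littlewood's formula. Section~\ref{sec:tab} defines Kronecker tableaux and co-Pieri triples. In Section~\ref{sec:ss} we show that, for such triples, the steps of a tableau can be rearranged freely. The Main Theorem is proved in Section~\ref{sec:latt}, and Section~\ref{sec:eg} contains two examples.

\section{Schur functions and Kronecker coefficients}\label{sec:sym}

Partitions, and other finite sequences of integers, are padded with zeros. The operations $+$, $-$, the relation $\subseteq$ and the minimum $\cap$ are taken entry by entry. We write $|\lambda|$ for the sum of the entries of $\lambda$ and $\ell(\lambda)$ for the number of non-zero parts. For partitions $\alpha\subseteq\lambda$, the skew diagram $\lambda/\alpha$ is a {\sf horizontal strip} if each column contains at most one of its boxes, that is, if $\alpha_i\geq\lambda_{i+1}$ for all $i\geq1$. A word in the positive integers is a {\sf lattice permutation} if, for every $c$, no initial segment contains $c+1$ more often than $c$.

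\subsection{Classical facts}
Let $X=(x_1,x_2,\dots)$, $Y=(y_1,y_2,\dots)$ and $XY=(x_iy_j)_{i,j\geq1}$. For an alphabet $W$ put $H(W)=\prod_{w\in W}(1-w)^{-1}$. The Schur function $s_{\lambda/\alpha}(W)$ is the generating function for semistandard Young tableaux of shape $\lambda/\alpha$ with entries in $W$, for any total order on $W$. It is zero unless $\alpha\subseteq\lambda$. Let $\langle\ ,\ \rangle$ be the inner product in which the $s_\lambda$ are orthonormal; in two alphabets we take the products $s_\lambda(X)s_\nu(Y)$ to be orthonormal. The following can be found in \cite[Chapter I, \S\S4, 5, 7]{Mac}.

\begin{itemize}
\item[(F1)] (Branching and Pieri rules.) We have $s_\lambda(1,X)=\sum_\alpha s_\alpha(X)$ and $H(X)s_\alpha(X)=\sum_\lambda s_\lambda(X)$, both sums being over horizontal strips $\lambda/\alpha$.
\item[(F2)] (Cauchy identity.) We have $H(XY)=\sum_\alpha s_\alpha(X)s_\alpha(Y)$.
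\item[(F3)] For a symmetric function $f$ we have $\langle fs_\alpha,s_\lambda\rangle=\langle f,s_{\lambda/\alpha}\rangle$. If $\lambda/\alpha$ is a horizontal strip, then $s_{\lambda/\alpha}$ is the product $\prod_ih_{\lambda_i-\alpha_i}$ of complete symmetric functions, and so $\langle f,s_{\lambda/\alpha}\rangle$ is the coefficient of the monomial $x^{\lambda-\alpha}$ in $f$.
\item[(F4)] For $\tau\vdash n$ we have $s_\tau(XY)=\sum_{\rho,\sigma\vdash n}g(\rho,\sigma,\tau)s_\rho(X)s_\sigma(Y)$, where the $g(\rho,\sigma,\tau)$ are the Kronecker coefficients.
\end{itemize}

\begin{thm}[Littlewood--Richardson rule, {\cite[I, (9.2)]{Mac}}]\label{LR}
The integer $\langle s_\mu,s_{\nu/\lambda}\rangle$ counts the semistandard Young tableaux of shape $\nu/\lambda$ and weight $\mu$ whose rows, read from right to left and starting with the top row, form a lattice permutation.
\end{thm}

\subsection{The stable Kronecker coefficients}
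Write $\lambda_{[n]}=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. By Murnaghan's theorem \cite{Mur,Lit}, the sequence $g(\lambda_{[n]},\nu_{[n]},\mu_{[n]})$ is eventually constant, and $\gbar(\lambda,\nu,\mu)$ is defined to be its limit. From now on we set
\[
x_0=y_0=1,\qquad Z=\big(x_iy_j \ \big|\ i,j\geq0,\ (i,j)\neq(0,0)\big).
\]
Thus $Z$ is the union of $X$, $Y$ and $XY$.

\begin{prop}[Littlewood's formula]\label{littlewood}
For all partitions $\lambda,\nu,\mu$ we have
\begin{equation}\label{formula}
\gbar(\lambda,\nu,\mu)=\sum_{\alpha\subseteq\lambda\cap\nu}\big\langle s_\mu(Z),\ s_{\lambda/\alpha}(X)\,s_{\nu/\alpha}(Y)\big\rangle ,
\end{equation}
where $\alpha$ runs over partitions.
\end{prop}

\begin{proof}
If $\kappa_{[n]}$ is a partition then, by (F1), $s_{\kappa_{[n]}}(1,X)$ is the sum of the $s_\gamma(X)$ with
\[
n-|\kappa|\geq\gamma_1\geq\kappa_1\geq\gamma_2\geq\kappa_2\geq\cdots,
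\]
and $H(X)s_\kappa(X)$ is the same sum with the first inequality dropped. So $s_{\kappa_{[n]}}(1,X)$ has no terms of degree less than $|\kappa|$, and it tends to $H(X)s_\kappa(X)$, degree by degree, as $n\to\infty$. Now (F4), for the alphabets $(1,X)$ and $(1,Y)$, reads
\[
s_{\mu_{[n]}}(1,Z)=\sum_{\rho,\sigma}g(\rho_{[n]},\sigma_{[n]},\mu_{[n]})\,s_{\rho_{[n]}}(1,X)\,s_{\sigma_{[n]}}(1,Y),
\]
summed over those $\rho,\sigma$ for which $\rho_{[n]},\sigma_{[n]}$ are partitions. Only pairs with $|\rho|+|\sigma|\leq k$ contribute in degree $k$, so we may let $n\to\infty$ term by term. This gives
\[
H(Z)\,s_\mu(Z)=H(X)H(Y)\sum_{\rho,\sigma}\gbar(\rho,\sigma,\mu)\,s_\rho(X)s_\sigma(Y).
\]
Since $H(Z)=H(X)H(Y)H(XY)$, the last sum equals $s_\mu(Z)\sum_\alpha s_\alpha(X)s_\alpha(Y)$ by (F2). Pair it with $s_\lambda(X)s_\nu(Y)$ and apply (F3).
\end{proof}

\section{Kronecker tableaux}\label{sec:tab}

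Fix partitions $\lambda,\nu,\mu$ and put $s=|\mu|$. This section restates the definitions of \cite[Definitions 2.5, 4.9, 5.1, Theorem 4.12 and \S6]{BDE}. Let $\varepsilon_i$ be the $i$th unit vector for $i\geq1$, and let $\varepsilon_0=0$.

\begin{defn}
A {\sf step} is a pair $(i,j)\neq(0,0)$ of non-negative integers. It acts on a sequence by first subtracting $\varepsilon_i$ and then adding $\varepsilon_j$. For a finite family $A$ of steps we put
\[
A^-=\sum_{(i,j)\in A}\varepsilon_i,\qquad A^+=\sum_{(i,j)\in A}\varepsilon_j,
\]
counting repetitions. Steps are totally ordered as follows. First come those with $i>j$, sorted by increasing $j$ and then by decreasing $i$. Next come those with $i=j$, sorted by decreasing $i$. Last come those with $i<j$, sorted by decreasing $i$ and then by increasing $j$.
\end{defn}

\begin{defn}
A sequence of steps $\stt=((i_1,j_1),\dots,(i_s,j_s))$ {\sf visits} the shapes
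\[
\lambda,\quad \lambda-\varepsilon_{i_1},\quad \lambda-\varepsilon_{i_1}+\varepsilon_{j_1},\quad\dots,\quad \lambda-\stt^-+\stt^+ .
\]
We write $\stt\in\Std^0_s(\nu\setminus\lambda)$ if these are all partitions, the last of them is $\nu$, and $\stt^-\subseteq\lambda$.
\end{defn}

\begin{defn}
Cut each $\stt\in\Std^0_s(\nu\setminus\lambda)$ into consecutive blocks of $\mu_1,\mu_2,\dots$ steps, called {\sf frames} and numbered $1,2,\dots$.
\begin{enumerate}
\item Two elements of $\Std^0_s(\nu\setminus\lambda)$ are equivalent if one can be turned into the other, without leaving this set, by repeatedly swapping adjacent steps of the same frame. A {\sf Kronecker tableau} of shape $\nu\setminus\lambda$ and weight $\mu$ is an equivalence class.
\item The tableau is {\sf semistandard} if, whenever a frame begins at $\kappa$ and ends at $\kappa'$, both $\kappa/(\kappa\cap\kappa')$ and $\kappa'/(\kappa\cap\kappa')$ are horizontal strips.
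\item Sort the $s$ steps into increasing order, listing equal steps by weakly decreasing frame number. The resulting sequence of frame numbers is the {\sf reverse reading word}. A semistandard tableau is {\sf latticed} if this word is a lattice permutation.
\end{enumerate}
\end{defn}

\begin{defn}\label{copieri}
Put $\ell=\max\{\ell(\lambda),\ell(\nu)\}$ and $d=s-\max\{|\lambda|,|\nu|\}+|\lambda\cap\nu|$. We call $(\lambda,\nu,\mu)$ a {\sf co-Pieri triple} if $s\leq1$ or
\begin{equation}\label{coP}
d\leq\min\{\lambda_i,\nu_i\}-\max\{\lambda_{i+1},\nu_{i+1}\}\qquad\text{for all }1\leq i<\ell .
\end{equation}
\end{defn}

This is condition (coP) of \cite[Theorem 4.12]{BDE}, rearranged. That theorem also assumes $\Std^0_s(\nu\setminus\lambda)\neq\emptyset$, which we shall not need.

\section{Semistandard Kronecker tableaux}\label{sec:ss}

Condition \eqref{coP} enters the proof only through the next lemma.

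\begin{lem}\label{interlace}
Assume \eqref{coP}. Let $\alpha\subseteq\lambda\cap\nu$ be a sequence of non-negative integers with $|\lambda-\alpha|\leq s$ and $|\nu-\alpha|\leq s$, and put $\beta=\lambda+\nu-\alpha$. Then every integer sequence between $\alpha$ and $\beta$ is a partition, and $\kappa'/\kappa$ is a horizontal strip whenever $\alpha\subseteq\kappa\subseteq\kappa'\subseteq\beta$.
\end{lem}

\begin{proof}
The sequence $e=(\lambda\cap\nu)-\alpha$ is non-negative and $|e|\leq d$. For $1\leq i<\ell$ we therefore have
\[
\alpha_i-\beta_{i+1}=\min\{\lambda_i,\nu_i\}-\max\{\lambda_{i+1},\nu_{i+1}\}-e_i-e_{i+1}\geq d-|e|\geq0,
\]
while for $i\geq\ell$ we have $\beta_{i+1}=0\leq\alpha_i$. Hence any $\kappa,\kappa'$ between $\alpha$ and $\beta$ satisfy $\kappa_i\geq\alpha_i\geq\beta_{i+1}\geq\kappa'_{i+1}$ for all $i\geq 1$. This gives both claims, the first by taking $\kappa'=\kappa$.
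\end{proof}

We call a family $A$ of $s$ steps {\sf admissible} if $\lambda-A^-$ and $\nu-A^+$ are one and the same partition. This does not depend on how the steps are arranged.

\begin{prop}\label{free}
Let $(\lambda,\nu,\mu)$ be a co-Pieri triple. Then $\Std^0_s(\nu\setminus\lambda)$ is the set of admissible sequences of $s$ steps, and every Kronecker tableau of shape $\nu\setminus\lambda$ and weight $\mu$ is semistandard.
\end{prop}

\begin{proof}
For $s=0$ this is clear. For $s=1$ it restates the definitions, because a single step $(i,j)$ visits only $\lambda$, $\lambda-\varepsilon_i$ and $\lambda-\varepsilon_i+\varepsilon_j$.

So assume \eqref{coP}, and let $\stt$ either be admissible or lie in $\Std^0_s(\nu\setminus\lambda)$. In both cases the sequence $\alpha=\lambda-\stt^-=\nu-\stt^+$ satisfies the hypotheses of Lemma~\ref{interlace}, with $\beta=\lambda+\stt^+$. The sequence $\alpha$, the shapes visited by $\stt$, and the intersections of these shapes all lie between $\alpha$ and $\beta$. By the lemma, $\stt$ is admissible, lies in $\Std^0_s(\nu\setminus\lambda)$, and has a semistandard class.
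\end{proof}

\section{Latticed Kronecker tableaux}\label{sec:latt}

A {\sf step tableau} is a semistandard Young tableau of shape $\mu$ whose entries are steps. Matching the step $(i,j)$ with the letter $x_iy_j$ of $Z$, we have
\begin{equation}\label{steptab}
s_\mu(Z)=\sum_{T}x^{T^-}y^{T^+},
\end{equation}
summed over all step tableaux $T$. In particular, $s_\mu(Z)$ has degree at most $s$ in $X$ and at most $s$ in $Y$. We show that both sides of the Main Theorem count admissible step tableaux.

\begin{prop}\label{count}
For a co-Pieri triple, $\gbar(\lambda,\nu,\mu)$ is the number of admissible step tableaux.
\end{prop}

\begin{proof}
We claim that the term of \eqref{formula} indexed by $\alpha$ is the coefficient of $x^{\lambda-\alpha}y^{\nu-\alpha}$ in $s_\mu(Z)$. If $\lambda/\alpha$ or $\nu/\alpha$ has more than $s$ boxes, then both numbers vanish for reasons of degree. Otherwise $\lambda/\alpha$ and $\nu/\alpha$ are horizontal strips: this is trivial for $s\leq1$, and follows from Lemma~\ref{interlace} for $s>1$. The claim is then (F3), applied in each alphabet.

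By \eqref{steptab}, this coefficient counts the step tableaux $T$ with $\lambda-T^-=\alpha=\nu-T^+$. Now sum over the partitions $\alpha\subseteq\lambda\cap\nu$.
\end{proof}

\begin{prop}\label{companion}
For a co-Pieri triple, the latticed Kronecker tableaux of shape $\nu\setminus\lambda$ and weight $\mu$ are in bijection with the admissible step tableaux.
\end{prop}

\begin{proof}
Given a Kronecker tableau, write the steps of frame $c$ in weakly increasing order along row $c$ of the diagram of $\mu$. By Proposition~\ref{free}, all swaps within a frame are allowed. So this is a bijection from the Kronecker tableaux, all of which are semistandard, to the admissible fillings $T$ of $\mu$ with weakly increasing rows.

The reverse reading word is a lattice permutation if and only if, for all $c$ and all $k\leq\mu_{c+1}$, its $k$th letter $c$ comes before its $k$th letter $c+1$. These two letters belong to the steps $T(c,k)$ and $T(c+1,k)$. When the two steps are equal, $c+1$ is listed first. The condition is therefore $T(c,k)<T(c+1,k)$ for all such $c$ and $k$, which says that $T$ is a step tableau.
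\end{proof}

\begin{proof}[Proof of the Main Theorem]
For co-Pieri triples, combine Propositions~\ref{count} and~\ref{companion}.

Now let $|\nu|=|\lambda|+s$. A non-zero term of \eqref{formula} has $\alpha\subseteq\lambda$ and $|\nu/\alpha|\leq s$, which forces $\alpha=\lambda$. The part of $s_\mu(Z)$ of degree zero in $X$ is $s_\mu(Y)$, and so $\gbar(\lambda,\nu,\mu)=\langle s_\mu,s_{\nu/\lambda}\rangle$.

On the other side, each step of a Kronecker tableau must increase the size, and so has the form $(0,j)$. Write $c$ in each box added during frame $c$. The tableau is semistandard exactly when each frame adds a horizontal strip, and the steps adding such a strip can be taken in any order. Thus we obtain a bijection from the semistandard Kronecker tableaux to the semistandard Young tableaux of shape $\nu/\lambda$ and weight $\mu$. As $(0,1)<(0,2)<\cdots$, the reverse reading word becomes the word in Theorem~\ref{LR}, and that theorem finishes the proof.
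\end{proof}

\begin{rmk}
The co-Pieri case used nothing about the order on steps, so the rule holds for any total order. Proposition~\ref{count} can also be read as $\gbar(\lambda,\nu,\mu)=\sum_AK_{\mu,A}$, where $A$ runs over the admissible multisets and $K_{\mu,A}$ is the Kostka number of shape $\mu$ whose weight lists the multiplicities in $A$.
\end{rmk}

\section{Examples}\label{sec:eg}

We recompute two values from \cite{BDE} using step tableaux.

\begin{eg}
Let $\lambda=(4)$, $\nu=(5)$ and $\mu=(2,2,1)$. The available steps are $(1,0)<(1,1)<(0,1)$. In an admissible multiset they have multiplicities $(0,4,1)$, $(1,2,2)$ or $(2,0,3)$. A step tableau of shape $\mu$ uses no letter more than twice, and the only admissible one is
\[
\begin{array}{|c|c|}
\hline
(1,0)&(1,1)\\ \hline
(1,1)&(0,1)\\ \hline
(0,1)&\multicolumn{1}{c}{}\\ \cline{1-1}
\end{array}
\]
Hence $\gbar((4),(5),(2,2,1))=1$. The rows are the frames of the unique latticed Kronecker tableau, whose reverse reading word is $1,2,1,3,2$.
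\end{eg}

\begin{eg}
Let $\lambda=\nu=(9,6,3)$ and $\mu=(2,1)$. Draw the step $(i,j)$ as an arrow $i\to j$ on the vertices $0,1,2,3$. Three arrows are admissible when there is no loop at $0$ and every vertex has equal in-degree and out-degree. The multisets consisting of three loops give $s_{(2,1)}(1,1,1)=8$ step tableaux in total. There remain $3\cdot6=18$ choices of a loop and a $2$-cycle, and $8$ directed triangles. Each of these has three distinct arrows, and so gives two step tableaux. Hence
\[
\gbar((9,6,3),(9,6,3),(2,1))=8+2(18+8)=60 .
\]
\end{eg}

\end{document}
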